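\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
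\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Sharp regularity thresholds for the dynamical stability of
periodically driven quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The aim of this article is to determine how regular a bounded periodic
perturbation $V$ must be if the energy of the system
$H(t)=H_0+V(t/T)$ is to stay bounded for almost every period $T$. No
smallness of $V$ is assumed. Suppose that $H_0\geq1$ has $O(E^d)$
eigenvalues below $E$, with $d<1$; no gap condition is imposed. We show
that $\|H(t)\psi_t\|$ is bounded in time, for all $\psi_0\in\Dom H_0$ and
almost every $T$, if $V$ is H\"older continuous of order $r>(1+d)/2$,
and that this can fail for $r=(1+d)/2$. For the norm $\|H_0^s\psi_t\|$,
$0<s\leq1$, the threshold is $\max(s,d)-(1-d)/2$. Under a gap condition
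with exponent $\sigma$, the threshold for a uniform bound on transition
amplitudes by the inverse distance of the levels is $\sigma+1/2$. In each
case we also find the largest possible Hausdorff dimension of the set of
exceptional periods.
\end{abstract}

\section{Introduction}

We consider a Hamiltonian $H(t)=H_0+V(t/T)$ in a Hilbert space $\sH$.
The operator $H_0$ has a discrete spectrum $\{h_n\}$, and $V$ is bounded,
Hermitian and $1$-periodic. The system is called dynamically stable if its
energy remains bounded along the trajectories $\psi_t$. For semibounded
$H_0$ this property implies that the monodromy operator has a pure point
spectrum \cite{EV}.

Two methods have mainly been used to study it. The adiabatic method applies
to perturbations of any size. For growing gaps and smooth $V$ it excludes the
absolutely continuous spectrum \cite{Ho} and bounds the energy by a small
power of time \cite{Ne,BGMR}. The quantum KAM method \cite{Be,Co,DS,DLSV}
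applies to small perturbations and most periods, and it was observed in
\cite{ADE} that it yields bounds uniform in time. It has since been extended
to unbounded and quasi-periodic perturbations, see \cite{Ba,FGN}, and
\cite{Li} for finitely differentiable ones. Localization at every coupling has
recently been proved for a nearest-neighbour model of the kicked rotor
\cite{SW}.

Our starting point is the main theorem of Duclos, Soccorsi,
\v{S}\v{t}ov\'\i\v{c}ek and Vittot \cite{DSSV}. They assume that the distinct
eigenvalues of $H_0$ are uniformly separated and that
$\sum(h_m-h_n)^{-\sigma}<\infty$, the sum being taken over $h_m>h_n$ with
multiplicities. The perturbation has to be small in a Schur-type norm which
involves $r>\sigma+3/2$ time derivatives. They conclude that, outside a set of
periods of small measure, $\|H(t)\psi_t\|$ is bounded and the transition
amplitude between two energy intervals is at most a constant divided by their
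distance. For the rotor, $H_0=1-\partial_x^2$ on the circle, this requires
$r>5/2$.

In the present paper we find the optimal regularity. In
Theorem~\ref{thm:G} both conclusions of \cite{DSSV} are obtained for almost
every period and for $V$ of any size, of class $C^r$ in the operator norm with
$r>\sigma+1/2$. Our main result, Theorem~\ref{thm:W}, needs no gap condition.
If $H_0\geq1$ has $O(E^d)$ eigenvalues below $E$, with $d<1$, and $0<s\leq1$,
then $\|H_0^s\psi_t\|$ is bounded for almost every period provided
\[
r>\max(s,d)-\frac{1-d}{2}.
\]
Thus Lipschitz continuity always suffices. For the rotor the condition reads
$r>3/4$ for $\|H(t)\psi_t\|$, and $r>1/4$ for the mean value of energy. Both
theorems include a bound on the Hausdorff dimension of the exceptional set.
Theorem~\ref{thm:sharp} shows that these bounds are attained and that the
conclusions can fail for almost every period at the critical value of $r$.
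The examples are bounded operators, and we do not claim optimality within the
smaller class of multiplication operators. Spectra with $d\geq1$ are covered
only if they obey the gap condition.

The proof does not use the KAM algorithm. After averaging over $T$, Fermi's
golden rule becomes an upper bound for the transition amplitude between two
energy windows. This bound is needed only up to the time at which the
quasi-energies of the two windows are resolved, because afterwards the
amplitude cannot grow. An induction on scales controls the corrections to the
first Born term. Several tools are adapted from elsewhere. The normal form in
Section~\ref{sec:setting} is a variant of Howland's regularization
\cite{Ho,DS}. The subdivision of time in Section~\ref{sec:comparison} follows
Young's construction of the integral \cite{Yo}, and the adapted time parameter
resembles the partitions of Christ and Kiselev \cite{CK}. The estimates in
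Section~\ref{sec:averaging} are related to Kato smoothness \cite{Ka} and to the
two-box Wegner estimate of multiscale analysis \cite{DK}.

\section{The setting and a normal form}
\label{sec:setting}

Let $H_0$ be self-adjoint with compact resolvent, and let $H_0e_n=h_ne_n$ for
an orthonormal basis $\{e_n\}$. We write $P_I$ for the spectral projector of
$H_0$ associated with $I\subset\R$, with abbreviations such as $P_{<E}$, and
$N(I)=\rank P_I$. We always assume one of the following two conditions.
\begin{itemize}
\item[(W)] $H_0\geq1$ and $N([0,E])\leq CE^d$ for all $E$, where $0<d<1$.
\item[(G)] $\#\{(m,n);\ c_0\leq h_m-h_n\leq L\}\leq CL^\sigma$ for all $L$,
where $c_0,\sigma>0$.
\end{itemize}

Let $r>0$ and let $\sum_{j\geq0}\Delta_j=1$ be a Littlewood--Paley
decomposition in time. The H\"older--Zygmund algebra $\CC^r$ consists of the
$1$-periodic norm continuous functions $X:\R\to\sB(\sH)$ with
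$\sup_{j,t}2^{jr}\|\Delta_jX(t)\|<\infty$. It is the usual H\"older class if
$r$ is not an integer, and $\CC^1$ contains the Lipschitz functions. We denote
by $\OO^r$ the space of bounded operators $X$ such that
\[
\|P_JXP_I\|\leq C\dist(I,J)^{-r}\quad\text{for all intervals }I,J\subset\R.
\]
A family is in $\OO^r$ uniformly if $\|X\|$ and $C$ are bounded on it.

Time will be measured in periods. Thus $U(t,t')$ is the propagator of
$T(H_0+V(t))$, defined by the Dyson series in the interaction picture. We fix
an interval $\TT=[T_1,T_2]$ with $0<T_1<T_2$. Consider the following hypothesis
on a family of operators $W_T(t)$.
\begin{itemize}
\item[(H)] $W_T(t)$ is $1$-periodic and norm continuous in $t$, holomorphic in
$T$ on a complex neighbourhood of $\TT$, Hermitian for real $T$, and in
$\OO^r$ uniformly.
\end{itemize}

\begin{lem}\label{lem:nf}
Let $V\in\CC^r$. There exist a family $W_T(t)$ obeying {\rm(H)} and, for
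$T\in\TT$, unitary operators $S(t)$ with $\sup_t\|[H_0,S(t)]\|<\infty$, such
that $S(t)U(t,t')S(t')^\ast$ is the propagator of $TH_0+W_T(t)$.
\end{lem}

The proof is given in the Appendix. From here to the end of
Section~\ref{sec:far}, $U$ denotes the propagator of $TH_0+W_T(t)$, where
$W=W_T$ is any family obeying (H). For $\Lambda\subset\R$ let $U^\Lambda$ be the
propagator of $P_\Lambda(TH_0+W)P_\Lambda$ in $\Ran P_\Lambda$, extended by
zero. The monodromy operator $M^\Lambda(t)=U^\Lambda(t+1,t)$ is unitary in
$\Ran P_\Lambda$. Its powers and its spectrum are taken in that space, and the
spectrum does not depend on the base time $t$. For two disjoint intervals
$\hat I<\hat J$ we put $M_-=M^{\hat I}$, $M_+=M^{\hat J}$ and
\[
Y(t,t')=\int_{t'}^tU^{\hat J}(t,u)W(u)U^{\hat I}(u,t')\,\dd u .
\]

The letters $E,K,L$ stand for powers of $2$. We write $a\lesssim b$ for
$a\leq Cb$. If $K$ is the large parameter under consideration, then
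$a\lessapprox b$ means that $a\leq C_\varepsilon K^\varepsilon b$ for every
$\varepsilon>0$, and a quantity is \emph{negligible} if it is $O(K^{-k})$ for
every $k$. In statements about a fixed period the multiplicative constants may
depend on that period. Bounded values of $K$ can always be absorbed into the
constants.

Let $X\in\OO^\rho$ and let $X_L$ be its block tridiagonal part with respect to
the intervals $[kL,(k+1)L)$. The difference $X_{2L}-X_L$ occupies four block
diagonals and connects intervals at a distance between $L$ and $2L$. Hence
\begin{equation}\label{eq:band}
\|X_{2L}-X_L\|\lesssim L^{-\rho},\qquad
\|[H_0,X_{2L}-X_L]\|\lesssim L^{1-\rho}.
\end{equation}
In particular $[H_0,X]$ is bounded if $\rho>1$. Next let $\chi$ be constant on
these intervals, with jumps $O(1/L)$, equal to $0$ up to $c$ and to $1$ from
$c+L^2$ on. By \eqref{eq:band}, $\|[\chi(H_0),W]\|\lesssim L^{-1}+L^{-r}$, and so
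\begin{equation}\label{eq:crude}
\|P_{\geq c+L^2}U^\Lambda(t,t')P_{\leq c}\|\lesssim|t-t'|\,L^{-\min(r,1)} .
\end{equation}

\section{Comparison of propagators}
\label{sec:comparison}

In this section the period is fixed.

\begin{define}
A \emph{clock} is a $1$-periodic locally integrable function $\varrho\geq1$.
The clock length of a time interval is $|t-t'|_\ast=|\int_{t'}^t\varrho|$.
\end{define}

Let $K$ be large and let $R\asymp K^\zeta$ be an integer, with $\zeta>0$ fixed.
Let $w$ be a function of $H_0$ with $K^{-1}\leq w\leq1$, and put
$\|X\|_w=\|w^{-1}Xw\|$. We fix a clock, a time $\tau_\ast\leq K^C$ and a function
\[
g(\tau)=g_0\tau^\gamma,\qquad\tfrac12\leq\gamma<1,\qquad g_0\geq K^{-C},
\qquad g(\tau_\ast)\leq R^{-2}.
\]
Note that $Rg(\tau)^2\leq g(R\tau)^2$. The notation $X=O(g)$ means that
$\|X(t,t')\|_w\lesssim g(|t-t'|_\ast)$ whenever $|t-t'|_\ast\leq\tau_\ast$, and
$O(1)$, $O(Rg^2)$ are understood in the same way. There is an integer $n$,
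independent of $K$, such that $K\tau^2\leq g(\tau)^2$ for
$\tau\leq R^{-n}\tau_\ast$. The recursions below are therefore iterated only $n$
times, and a constant factor may be lost at each step.

\begin{lem}\label{lem:born}
Let $U_0=U^{\hat I}+U^{\hat J}$. If $U_0=O(1)$, $Y=O(g)$ and $Y^\ast=O(g)$, then
$U^{\hat I\cup\hat J}-U_0=O(g)$.
\end{lem}

\begin{proof}
The first Born term of $U^{\hat I\cup\hat J}-U_0$ is
$-\ii Y(t,t')+\ii Y(t',t)^\ast$. Let $z(\tau)$ be the supremum of the $w$-norm
of the remainder over intervals of clock length at most $\tau$. Then
$z(\tau)\lesssim K\tau^2$. Divide an interval into $R$ pieces of equal clock
length and expand the product of the $R$ propagators in powers of
$U^{\hat I\cup\hat J}-U_0$. The first Born terms of the pieces add up to that of
the whole interval. Hence
\[
z(R\tau)\lesssim Rz(\tau)+R^2\big(g(\tau)+z(\tau)\big)^2
\]
as long as $R(g+z)$ is small. After $n$ steps we obtain $z\lesssim Rg^2\leq g$.
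\end{proof}

Let $Q_0\leq Q_1\leq\dots\leq Q_{2n+1}$ be spectral projectors of $H_0$. We say
that $U^\Lambda$ is \emph{confined} if all the operators
$Q_{k+1}^\perp U^\Lambda Q_k$ and $Q_kU^\Lambda Q_{k+1}^\perp$ are $O(g)$.

\begin{lem}\label{lem:local}
Suppose that $Q_{2n+1}\leq P_{\Lambda\cap\Lambda'}$ and that $U^\Lambda$ and
$U^{\Lambda'}$ are $O(1)$ and confined. Then $D=U^\Lambda-U^{\Lambda'}$ obeys
\[
Q_1DQ_1=O(Rg^2),\qquad DQ_0=O(g),\qquad Q_0D=O(g).
\]
\end{lem}

\begin{proof}
Let $z_k(\tau)$ be the supremum of $\|Q_kDQ_k\|_w$ over intervals of clock
length at most $\tau$. The terms of order zero and one in the two Dyson series
agree after compression by $Q_k$, so $z_k(\tau)\lesssim K\tau^2$. For a
partition $t_0,\dots,t_R$ into pieces of clock length $\tau$,
\[
Q_kD(t_R,t_0)Q_k=\sum_{m=1}^R
Q_kU^\Lambda(t_R,t_m)\,D(t_m,t_{m-1})\,U^{\Lambda'}(t_{m-1},t_0)Q_k .
\]
Insert $Q_{k+1}+Q_{k+1}^\perp$ on both sides of $D(t_m,t_{m-1})$. Each
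$Q_{k+1}^\perp$ yields a factor $Cg(R\tau)$, and the $w$-norms of $DQ_{k+1}$ and
$Q_{k+1}D$ are at most $z_{k+2}(\tau)+Cg(\tau)$. Thus
$z_k(R\tau)\lesssim Rz_{k+2}(\tau)+Rg(R\tau)^2$. After $n$ steps
$z_1\lesssim Rg^2$. The other two claims follow from confinement.
\end{proof}

The next lemma passes from a finite time to all times. An \emph{intertwiner}
for $U^\Lambda$ is a contraction $X$ in $\Ran P_\Lambda$ such that
$M^\Lambda(t)X=XM^\Lambda(t')$ for some $t,t'$. Examples are $U^\Lambda(t,t')$
and the functions of $M^\Lambda(t)$ bounded by one. Monodromy operators standing
to the left of $X$ are based at $t$, and those to the right at $t'$.

\begin{lem}\label{lem:inter}
Let $\hat I,\hat J\subset\Lambda$ with $N(\hat I),N(\hat J)\leq K^C$, and let
$\tau\geq1$ and $\varepsilon>0$. Let $F$ be the spectral projector of $M_-$ for
the eigenvalues within distance $CK^\varepsilon/\tau$ of $\Spec M_+$. Put
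$M=M^\Lambda$. Up to a negligible error, every intertwiner $X$ for $U^\Lambda$
is a convex combination of the operators
\begin{equation}\label{eq:three}
(M^m-M_+^m)XM^{-m}+M_+^mX(M^{-m}-M_-^{-m})+M_+^mXM_-^{-m}F,\qquad|m|\leq\tau .
\end{equation}
\end{lem}

\begin{proof}
As $X=M^mXM^{-m}$, the difference between $X$ and \eqref{eq:three} is
$M_+^mXM_-^{-m}(1-F)$. Average it with weights $k_m$ proportional to
$\chi(m/\tau)$, where $\chi\geq0$ is a smooth bump function on $[-1,1]$. In the
eigenbases of $M_\pm$ each matrix entry is multiplied by
$\sum k_me^{\ii m\lambda}$ with $\dist(\lambda,2\pi\Z)\gtrsim K^\varepsilon/\tau$.
This factor is negligible.
\end{proof}

\section{Averaging over the period}
\label{sec:averaging}

Fix $\beta\in(0,1]$ and a finite measure $\mu$ on $\TT$ such that
$\mu(I)\lesssim|I|^\beta$ for all intervals $I$. Under (W) put $\sigma=2d$, and
under (G) put $d=\sigma$. Define
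\[
\gamma=1-\frac\beta2,\qquad\kappa_0=\frac{1+\sigma}\beta-1,\qquad
\alpha=r+\frac{3+\sigma-d}2-\frac{1+\sigma}\beta,
\]
\[
\tau_L=L^{\kappa_0},\qquad
\Gamma_L(\tau)=(L\tau)^\gamma L^{d/2-r-1}=L^{-\alpha}(\tau/\tau_L)^\gamma .
\]
The function $\Gamma_L$ will bound the amplitude of a jump of size $L$ in
energy, and $\tau_L$ is the time at which this amplitude saturates.
\emph{Until the end of Section~\ref{sec:far} we assume that $\alpha>0$.}

\begin{lem}\label{lem:analytic}
{\rm(i)} Let $\phi_\rho(x)=\rho^{-1}(1-x^2/\rho^2)_+^k$, with $k$ a positive
integer. If $\Phi$ is holomorphic and $|\Phi(x-\ii y)|\leq e^{-\Omega y}$ on the
closed lower half-disc with real centre $T_0$ and radius $\rho$, then
\[
\Big|\int\phi_\rho(T-T_0)\Phi(T)\,\dd T\Big|\leq C_k(1+\rho\Omega)^{-k}.
\]
{\rm(ii)} Let $Z(T)$ be holomorphic, with values in a Hilbert space, and
bounded by $L^C$ on the complex $\rho$-neighbourhood of a closed set
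$G\subset\TT$. Then, up to a negligible error,
\[
\int_G\|Z\|^2\,\dd\mu\lessapprox\rho^{\beta-1}\int_{G+[-\rho,\rho]}\|Z\|^2\,\dd T .
\]
\end{lem}

\begin{proof}
(i) Move the path to the lower semicircle, on which
$|1-(T-T_0)^2/\rho^2|=2y/\rho$.

(ii) Cover $G$ by disjoint intervals of length $\rho L^{-\varepsilon}$ which meet
$G$. By the Cauchy estimates, $Z$ is on each of them a polynomial of bounded
degree, up to any prescribed power of $1/L$. Up to such an error, the supremum
of $\|Z\|^2$ is therefore at most a constant times its mean value. Multiply by
the measure of the interval and sum.
\end{proof}

\begin{lem}\label{lem:golden}
Let $\hat I<\hat J$ be intervals at distance at least $L/4$ whose union has
diameter at most $5L$, and let $N(\hat I),N(\hat J)\leq L^C$. For
$L^{-1}\leq\tau\leq L^C$,
\begin{equation}\label{eq:golden}
\int\|Y(t+\tau,t)\|^2\,\dd\mu\lessapprox
(L\tau)^{2\gamma}L^{-2r-2}\min\{N(\hat I),N(\hat J)\}.
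\end{equation}
If $1\leq\tau\leq L^C$, $P\leq P_{\hat I}$ is a fixed projector and $F$ is the
spectral projector of $M_-(0)$ for the eigenvalues within distance $1/\tau$ of
$\Spec M_+$, then
\begin{equation}\label{eq:wegner}
\int\Tr(PF)\,\dd\mu\lessapprox L(L\tau)^{-\beta}N(\hat J)\rank P .
\end{equation}
\end{lem}

\begin{proof}
For $T=x-\ii y$, $y\geq0$, the imaginary part of $TH_0+W_T$ is $-yH_0+O(y)$.
Hence, for $u\geq u'$,
\begin{equation}\label{eq:complex}
\|U^{\hat J}(u,u')\|\leq e^{-y(\inf\hat J-C)(u-u')},\qquad
\|U^{\hat I}(u',u)\|\leq e^{y(\sup\hat I+C)(u-u')}.
\end{equation}
For real $T$,
\[
\|Y\|_{\HS}^2=2\,\mathrm{Re}\iint_{u>u'}
\Tr\big[W(u)U^{\hat J}(u,u')W(u')U^{\hat I}(u',u)\big]\,\dd u\,\dd u'.
\]
The trace is holomorphic in $T$. By (H) and \eqref{eq:complex} it is at most
$CN_0L^{-2r}e^{-yL(u-u')/8}$, where $N_0$ is the minimum in \eqref{eq:golden}.
Lemma~\ref{lem:analytic}(i), with $k=2$ and a fixed radius, shows that the
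integral of $\|Y\|_{\HS}^2$ over a real neighbourhood of $\TT$ is
$O(N_0L^{-2r-1}\tau)$. Adding a constant to $H_0$ does not change $Y$, so $Y$ is
polynomially bounded for $|\mathrm{Im}\,T|\lesssim(L\tau)^{-1}$.
Lemma~\ref{lem:analytic}(ii) with $\rho\asymp(L\tau)^{-1}$ gives
\eqref{eq:golden}.

In \eqref{eq:wegner} we may take $\tau$ to be an integer. Let $Z$ be the linear
map $X\mapsto\tau^{-1}\sum_{0\leq m<\tau}M_+^mXPM_-^{-m}$ on the
Hilbert--Schmidt operators from $\Ran P_{\hat I}$ to $\Ran P_{\hat J}$.
Diagonalizing $M_\pm$ one finds that
\[
\Tr(PF)\lesssim\|Z\|_{\HS}^2
=\tau^{-2}\sum_{m,m'}\Tr(M_+^{m-m'})\Tr(PM_-^{m'-m}).
\]
By \eqref{eq:complex} and Lemma~\ref{lem:analytic}(i), the integral of the
right-hand side in $T$ is $O(N(\hat J)\rank P/\tau)$. Apply
Lemma~\ref{lem:analytic}(ii) as before.
\end{proof}

A suitable clock makes such estimates uniform in the time interval.

\begin{lem}\label{lem:clock}
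Let $y_L(\II)\geq0$ be measurable functions of $T$, indexed by time intervals
$\II$ and invariant under their integer translations. Suppose that
$y_L(\II)\lesssim\sum y_L(\II_i)$ for every partition of $\II$, that
$y_L(\II)\lessapprox\Gamma_L(|\II|)$ for $|\II|\leq1/L$, and that
$\int y_L(\II)^2\dd\mu\lessapprox\Gamma_L(|\II|)^2$ for $|\II|\leq L^\kappa$, with
$\kappa$ fixed. Then for $\mu$-almost every $T$ there is a clock such that
$y_L(\II)\lessapprox\Gamma_L(|\II|_\ast)$ for all $L$ and all
$|\II|\leq L^\kappa$.
\end{lem}

\begin{proof}
Let $\varrho_L(t)$ be the sum of $(y_L(\II)/\Gamma_L(|\II|))^{1/\gamma}$ over the
dyadic intervals $\II\ni t$ with $L^{-1}\leq|\II|\leq L^\kappa$. This function is
$1$-periodic, and $y_L(\II)\leq\Gamma_L(\int_\II\varrho_L)$ for these intervals.
Since $1/\gamma\leq2$, we have
$c_L:=\int\!\int_0^1\varrho_L\,\dd t\,\dd\mu\lessapprox1$. Hence
\[
\varrho=1+\sum_L\frac{\varrho_L}{(1+c_L)\log^2(2L)}
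\]
is a clock for almost every $T$, and the claim holds for dyadic intervals. Any
other interval is a union of $O(\log L)$ dyadic ones and of two intervals
shorter than $1/L$.
\end{proof}

\section{Bounds on transition amplitudes}
\label{sec:amplitudes}

A \emph{box} is either $\R$ or an interval $[a,b)$ with $a,b\in L\Z$ and
$b-a\leq64L$ for some $L$. The intersection of two boxes is a box. Given a period
and a clock, the leakage through the \emph{wall} $[c-\ell,c+\ell]$ is
\[
a(c,\ell;\tau)=\sup\big\{\|P_{\geq c+\ell}U^\Lambda(t,t')P_{\leq c-\ell}\|;\
\Lambda\text{ a box},\ |t-t'|_\ast\leq\tau\big\}.
\]
By taking adjoints one sees that it also bounds the downward transitions.

A \emph{rectangle of size $L$ at $c$} is a pair of intervals $I<J$ in
$[c-2L,c+2L]$ at distance at least $L$. The quadrant
$\{h\leq c-\ell,\ h'\geq c+\ell\}$ splits, according to the value of
$\max(c-h,h'-c)$, into two rectangles of each size $\ell,2\ell,4\ell,\dots$.
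We enlarge $I$ and $J$ to boxes $\hat I,\hat J$ with endpoints in $(L/8)\Z$ by
adding four \emph{margins} of lengths between $L/8$ and $L/4$.

An \emph{$L$-pair} consists of two intervals $[a,b)$ with endpoints in
$2^{-7}L\Z$, at distance at least $L/2$, whose union has diameter at most $5L$.
If a box $\Lambda$ meets both $\hat I$ and $\hat J$, then its length is at least
$L/2$, and so $(\hat I\cap\Lambda,\hat J\cap\Lambda)$ is an $L$-pair. In the next
lemma $Y$ and $M_\pm$ refer to this pair, and we use the notation of
Section~\ref{sec:comparison} with $w=1$.

\begin{lem}\label{lem:rect}
Let $(I,J)$ be a rectangle of size $L$, $2c_0\leq L\leq K^C$ {\rm(}with
$c_0=1$ under {\rm(W))}. Suppose that each margin contains $2n+1$ disjoint
walls with leakage $O(g)$.

{\rm(i)} If $Y=O(g_1)$, where $g_1\leq g$ is a function of the same form as $g$,
then $P_JU^\Lambda P_I=O(g_1+Rg^2)$.

{\rm(ii)} If $\dist(\Spec M_+,\Spec M_-)\geq K^\varepsilon/\tau_\ast$, with
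$\varepsilon>0$ fixed, then $\|P_JXP_I\|\lesssim g(\tau_\ast)$ for every
intertwiner $X$ for $U^\Lambda$.
\end{lem}

\begin{proof}
Enlarge $I=I_0$ and $J=J_0$ successively to intervals $I_k$ and $J_k$, passing
one wall on each side at each step. From now on intersect all intervals with
$\Lambda$. We may assume that $N(I)N(J)\neq0$; then $N(\hat I)$ and $N(\hat J)$
are polynomially bounded.

(i) Take $Q_k=P_{I_k\cup J_k}$. Then $U^\Lambda$ and
$U_0=U^{\hat I}+U^{\hat J}$ are confined. By Lemma~\ref{lem:born},
$U^{\hat I\cup\hat J}=U_0+O(g_1)$, so this propagator is confined too. Compare it
with $U^\Lambda$ by Lemma~\ref{lem:local} and note that $P_JU_0P_I=0$.

(ii) Lemma~\ref{lem:local} with $Q_k=P_{I_k}$, and with $Q_k=P_{J_k}$, shows that
$(U^\Lambda-U^{\hat I})P_I$ and $P_J(U^\Lambda-U^{\hat J})$ are $O(g)$. Apply
Lemma~\ref{lem:inter} with $\tau=\tau_\ast/\int_0^1\varrho$ and with
$\varepsilon/2$. In this case $F=0$.
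\end{proof}

\begin{prop}\label{prop:near}
For $\mu$-almost every $T$ there is a clock such that
\begin{equation}\label{eq:near}
a(c,L;\tau)\lessapprox\Gamma_L(\tau),\qquad
\|P_{\geq c+L}XP_{\leq c-L}\|\lessapprox L^{-\alpha}.
\end{equation}
The bounds are uniform in $\tau>0$, in the box $\Lambda$, in the intertwiner $X$
for $U^\Lambda$, and in $c$. Here $c\in\R$ under {\rm(G)}, and $|c|\leq L\log L$
under {\rm(W)}.
\end{prop}

\begin{proof}
Choose $\kappa>\kappa_0$ with $\gamma(\kappa-\kappa_0)<\alpha/2$, so that
$\Gamma_L(L^\kappa)\leq L^{-\alpha/2}$. We use a small constant $\theta_0$ and a
large integer $B$, specified in Steps 3 and 5, and then a still smaller $\zeta$.
The exponents in the factors $R^C$ will not depend on $\zeta$. For large $K$ let
$R\asymp K^\zeta$ be a power of $2$ and put $\ell_j=KR^{-j}$ for
$0\leq j\leq j_0$. Here $j_0$ is even, independent of $K$, and such that
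$K^{\theta_0/2}\leq\ell_{j_0}\leq K^{\theta_0}$.

\emph{Step 1: the positions of the walls.} Under (W) let $\nu=N$ and $d_0=d$.
Under (G) let $\nu$ be the counting measure of a maximal $c_0$-separated subset
of $\Spec H_0$, and let $d_0=\sigma/(1+\sigma)$. This subset has $O(x^\sigma)$
gaps shorter than $x$, and an interval $I$ contains at most $|I|/x$ longer ones.
Hence $\nu(I)\lesssim|I|^{d_0}$ for $|I|\geq1$. In both cases $d_0<1$.

Put $f(x)=\min(x^{d_0},xK^{d_0-1})$. We construct sets $\sC_j=\sC_j(K)$ such that
\begin{equation}\label{eq:cuts}
\nu([c-x,c+x])\lessapprox f(x)\qquad\text{for }c\in\sC_j,\ x\geq\ell_j/2 .
\end{equation}
Let $\sC_0=K\Z$, restricted to $|c|\leq K\log^2K$ under (W). For $c\in\sC_j$ and
$\ell_j/2\leq L\leq K^B$, divide $[c-4L,c+4L]$ into intervals of length about
$L/\log K$. Apply the Hardy--Littlewood maximal inequality to the restriction of
$\nu$ to $[c-5L,c+5L]$. It provides in each interval a point $c'$ with
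\[
\nu([c'-x,c'+x])\lessapprox xf(L)/L\leq f(x)\qquad\text{for }x\leq L .
\]
For $x\geq L$ the bound is inherited from $c$. The points $c'$ form $\sC_{j+1}$.
Under (W) the cardinality of each $\sC_j$ is bounded by a power of $\log K$.

\emph{Step 2: the choice of the period.} Under (G) call every $L$-pair marked.
Under (W) call an $L$-pair marked if it lies in $[c-3L,c+3L]$ for some $K$, $j$
and $c\in\sC_j(K)$ with $\ell_j/2\leq L\leq K^B$. Under (G) each couple of
eigenvalues belongs to a bounded number of $L$-pairs. Under (W) the number of
marked $L$-pairs is bounded by a power of $\log L$, and \eqref{eq:cuts} applies.
In both cases, summing over the marked $L$-pairs,
\[
\sum N(\hat I)N(\hat J)\lessapprox L^\sigma,\qquad
\sum\min\{N(\hat I),N(\hat J)\}\lessapprox L^d .
\]
By \eqref{eq:golden} and the trivial bound $\|Y(t,t')\|\lesssim|t-t'|L^{-r}$,
Lemma~\ref{lem:clock} applies to the maximum of $\|Y\|$ over the marked
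$L$-pairs. By \eqref{eq:wegner} with $P=P_{\hat I}$, the set of periods for which
the two spectra of some marked $L$-pair come within $1/\tau$ of each other has
measure $\lessapprox(\tau_L/\tau)^\beta$. Using the Borel--Cantelli lemma we
obtain, for almost every $T$, a clock such that every marked $L$-pair obeys
\begin{equation}\label{eq:good}
\|Y(t,t')\|\lessapprox\Gamma_L(|t-t'|_\ast)\ \text{ for }|t-t'|\leq L^\kappa,
\qquad\dist(\Spec M_+,\Spec M_-)^{-1}\lessapprox\tau_L .
\end{equation}
Fix such a period. We prove by descending induction over even $j$ that
\begin{equation}\label{eq:claim}
a(c,\ell_j;\tau)\lessapprox\Gamma_{\ell_j}(\tau)
\qquad\text{for }c\in\sC_j,\ \tau\leq\ell_j^\kappa .
\end{equation}

\emph{Step 3: the case $j=j_0$.} Let $\theta_0<(1-d_0)/2$. By \eqref{eq:cuts} the
distance of $c$ from $\Spec H_0$ is $\gtrsim K^{(1-d_0)/2}$. Hence
$\|[P_{\leq c},W]\|\lesssim K^{-r(1-d_0)/2}$ and
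$a(c,\ell_j;\tau)\lesssim\tau K^{-r(1-d_0)/2}$. As $\ell_j\leq K^{\theta_0}$, this
implies \eqref{eq:claim} if $\theta_0$ is small.

\emph{Step 4: longer times.} Assume \eqref{eq:claim} for $j+2$. Put
$\tau_\ast=\ell_{j+2}^\kappa$ and $x=\Gamma_{\ell_{j+2}}(\tau_\ast)$. Let
$c\in\sC_{j+1}$, $L=\ell_{j+1}/2$, $I=(c-2L,c-L]$ and $J=[c+L,c+2L)$. Each of
$I$, $J$ and the four margins contains $\gtrsim\log K$ disjoint walls of
generation $j+2$. For small $\zeta$ we have $\tau_\ast\geq R\tau_L$. By
\eqref{eq:good} and Lemma~\ref{lem:rect}(ii),
\begin{equation}\label{eq:collar}
\|P_JU^\Lambda(t,t')P_I\|\lessapprox x\qquad\text{for all }t,t'.
\end{equation}
Divide an interval of clock length at most $\ell_j^\kappa$ by points
$t_0,\dots,t_q$ into $q\lesssim R^{2\kappa}$ pieces of clock length at most
$\tau_\ast$. With $\Pi=P_{\leq c-2L}$ and $U_i=U^\Lambda(t_i,t_{i-1})$,
\[
\Pi^\perp U^\Lambda(t_q,t_0)\Pi=\sum_{i=1}^q
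\Pi^\perp U^\Lambda(t_q,t_i)\,\Pi^\perp U_i\Pi\,U_{i-1}\Pi\cdots U_1\Pi .
\]
Since $I$ contains a wall, $\|(\Pi^\perp-P_I)U_i\Pi\|\lessapprox x$. Therefore
\[
\|P_{\geq c+2L}U^\Lambda(t_q,t_0)\Pi\|\lessapprox
qx+q\max_i\|P_{\geq c+2L}U^\Lambda(t_q,t_i)P_I\| .
\]
The same argument, applied to the adjoint and to a wall in $J$, bounds the last
norm by $qx$ plus $q$ times the supremum in \eqref{eq:collar}. Hence
$a(c,\ell_{j+1};\ell_j^\kappa)\lessapprox q^2x$. For $\tau\leq\tau_\ast$ we use
instead a single wall in $I$. Altogether,
\begin{equation}\label{eq:weak}
a(c,\ell_{j+1};\tau)\lessapprox R^C\Gamma_{\ell_j}(\tau)
\qquad\text{for }c\in\sC_{j+1},\ \tau\leq\ell_j^\kappa .
\end{equation}

\emph{Step 5: removal of the factor $R^C$.} Let $c\in\sC_j$ and
$\tau\leq\ell_j^\kappa$, and split the quadrant at $c$ into rectangles. By
\eqref{eq:crude}, those of size greater than $K^B$ contribute together
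$O(\Gamma_{\ell_j}(\tau))$ if $B$ is large. The margins of each of the remaining
$O(\log K)$ rectangles contain $\gtrsim\log K$ disjoint walls obeying
\eqref{eq:weak}. By \eqref{eq:good} and Lemma~\ref{lem:rect}(i),
\[
a(c,\ell_j;\tau)\lessapprox\Gamma_{\ell_j}(\tau)+R^C\Gamma_{\ell_j}(\tau)^2 .
\]
As $\Gamma_{\ell_j}(\tau)\leq K^{-\alpha\theta_0/4}$, this proves
\eqref{eq:claim} for small $\zeta$. The same inequality ensures the condition
$g(\tau_\ast)\leq R^{-2}$ in both uses of Lemma~\ref{lem:rect}.

\emph{Step 6: conclusion.} The case $j=0$ of \eqref{eq:claim}, with $K=L/2$, gives
the first bound in \eqref{eq:near} for $\tau\leq\tau_L$. For a rectangle of size
$L$ at $c$, use the walls of generation $0$ with $K=L/C$, $C$ large, and take
$\tau_\ast=L^\varepsilon\tau_L$. Lemma~\ref{lem:rect}(ii) gives
$\|P_JXP_I\|\lessapprox L^{-\alpha}$, since $\varepsilon$ is arbitrary. Summing
over the sizes $L,2L,\dots$ we obtain the second bound in \eqref{eq:near}. It
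implies the first one for $\tau\geq\tau_L$.
\end{proof}

\section{Extension: widely separated energies}
\label{sec:far}

In this section we assume (W). If $E\ll K$, there are far fewer states below $E$
than below $K$. We show that this improves \eqref{eq:near} by the factor
$(E/K)^p$, where
\[
p=\frac d\beta=\frac d2+\gamma p .
\]
Again $R\asymp K^\zeta$ is a power of $2$, with a new small $\zeta$. For
$E\leq K_1:=K/R^3$ put $\Pi_0=P_{<E}$ and $\Pi_i=P_{[2^{i-1}E,2^iE)}$ as long as
$2^iE\leq K$. Let the next and last $\Pi_i$ be $P_{\geq K}$. Define
\[
w=\sum_i2^{-id/2}\Pi_i,\qquad\hat I=[0,K/R^2),\qquad
\hat J=[K/2,2K)\ \text{ or }\ [K/2,4K).
\]
Then $\|wP_{\hat I}\|_{\HS}^2\lessapprox E^d$. On $\hat J$ the weight is
comparable with its minimum, which is $\asymp(E/K)^{d/2}$. Hence
\begin{equation}\label{eq:Yw}
\|Y^\ast\|_w\lesssim\|Y\|_w\asymp(K/E)^{d/2}\|Yw\| .
\end{equation}

\begin{lem}\label{lem:weighted}
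Fix $A\geq1$, and let $G$ be the set of $T\in\TT$ such that
$\|U^{\hat I}(t,t')\|_w\leq A$ for all $t,t'$. Then
\[
\int_G\|Y(t+\tau,t)\|_w^2\,\dd\mu\lessapprox R^3\,\Gamma_K(\tau)^2
\qquad\text{for }0<\tau\leq K^C .
\]
\end{lem}

\begin{proof}
For $K\tau\leq R^3$ the claim follows from the trivial bound
\begin{equation}\label{eq:trivial}
\|Yw\|_{\HS}^2\lessapprox\tau^2K^{-2r}E^d .
\end{equation}
For $K\tau\geq R^2$ put $\rho(\tau)=R^{3/2}/(K\tau)$ and
\[
\Phi(\tau)=\sup_t\int_{G+[-\rho(\tau),\rho(\tau)]}\|Y(t+\tau,t)w\|_{\HS}^2\,\dd T .
\]
Let $K\tau\geq R^3$ and $\rho=\rho(\tau)$. A change of $T$ by at most $3\rho$
changes the generator of $U^{\hat I}$ by $O(\rho K/R^2)=O(R^{-1/2}/\tau)$ in the
$w$-norm. By the Duhamel formula, $\|U^{\hat I}(u,u')\|_w\leq2A$ for
$|u-u'|\leq\tau$ on the real $3\rho$-neighbourhood of $G$.

Divide $[t,t+\tau]$ by points $t_m$ into $R$ equal pieces. Then
$Y(t+\tau,t)w=\sum_mZ_m$, where
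\[
Z_m=U^{\hat J}(t+\tau,t_m)Y(t_m,t_{m-1})U^{\hat I}(t_{m-1},t)w .
\]
On that neighbourhood $\|Z_m\|_{\HS}\leq2A\|Y(t_m,t_{m-1})w\|_{\HS}$. For
$m\geq m'+2$ the scalar product of $Z_m$ and $Z_{m'}$ is an integral of
\[
\Tr\big[wU^{\hat I}(t,u)W(u)U^{\hat J}(u,u')W(u')U^{\hat I}(u',t)w\big],
\qquad u-u'\geq\tau/R .
\]
At $T=x-\ii y$ the factors $U^{\hat I}$ are at most $e^{CyK\tau/R^2}$. By
\eqref{eq:complex} the trace is thus at most $K^Ce^{-\Omega y}$, with
$\Omega=K\tau/(4R)$, and $\rho\Omega=R^{1/2}/4$. Integrate
$\|\sum Z_m\|_{\HS}^2$ against the convolution of $\phi_\rho$ with the indicator
of $G+[-2\rho,2\rho]$. By Lemma~\ref{lem:analytic}(i), with $k$ large, these
scalar products contribute less than any prescribed power $K^{-C'}$. Since
$3\rho(\tau)\leq\rho(\tau/R)$, we obtain
\[
\Phi(\tau)\lesssim R\,\Phi(\tau/R)+K^{-C'}.
\]
After a bounded number of steps \eqref{eq:trivial} applies, and it gives
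$\Phi(\tau)\lessapprox R^3\tau K^{-2r-1}E^d$. It remains to use
Lemma~\ref{lem:analytic}(ii), with radius $(K\tau)^{-1}$, and \eqref{eq:Yw}.
\end{proof}

\begin{prop}\label{prop:far}
For $\mu$-almost every $T$, uniformly in $t,t'$ and $1\leq E<K$,
\[
\|P_{\geq K}U(t,t')P_{<E}\|\lessapprox(E/K)^pK^{-\alpha}.
\]
\end{prop}

\begin{proof}
Fix a small $\theta_1>0$ and put $\eta=\alpha\theta_1/4$. The exponents in the
factors $R^C$ below depend only on $r,d,\beta$. We take $\zeta$ so small that all
these factors are at most $K^\eta$. Let $\Lambda$ range over the intervals
$[0,K')$, with $K'$ a power of $2$ or infinite, and let $X$ be any intertwiner
for $U^\Lambda$. Denote by $\mathbf S(\theta)$ the statement that for almost every
$T$ there is a clock such that
\begin{align}
\|P_{\geq K}U^\Lambda(t,t')P_{<E}\|
&\lesssim K^\eta(E/K)^{d/2}\,\Gamma_K(|t-t'|_\ast),\label{eq:S1}\\
\|P_{\geq K}XP_{<E}\|&\lesssim K^{\eta-\alpha}(E/K)^p\label{eq:S2}
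\end{align}
whenever $K^\theta/2\leq E<K$. Proposition~\ref{prop:near} gives $\mathbf S(1)$. We
show that $\mathbf S(\theta)$ implies $\mathbf S(\theta-\zeta)$ if
$\theta-\zeta\geq\theta_1$. This suffices, because $\theta_1$ is arbitrary and the
left-hand side of \eqref{eq:S2} increases with $E$. Clocks obtained at different
steps are added together.

For $E\geq K/R^C$ both bounds follow from Proposition~\ref{prop:near}, with a
power of $R$ in place of $K^\eta$. So let $K^{\theta-\zeta}/2\leq E\leq K_1$. We may
assume that $K'\geq2K$. Put $J=[K,2K)$ and $\hat J=[K/2,4K)\cap\Lambda$.

\emph{Step 1: a priori bounds.} Enlarging the lower energy by a factor $O(R)$ if
necessary, we see that \eqref{eq:S1} and \eqref{eq:S2} hold with an additional
factor $R^p$ for all pairs of energies between $E$ and $K$. Since
$E^{-\alpha}\lesssim K^{-4\eta}$, for large $K$ we have
\begin{equation}\label{eq:blocks}
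\|\Pi_iX\Pi_{i'}\|\leq K^{-\eta}2^{-(i-i')p}\qquad\text{for }i\geq i'+2 .
\end{equation}
The other blocks have norm at most one. Sum over the block diagonals and use
$p>d/2>0$. This gives $\|X\|_w\leq A$, with $A$ depending only on $d$ and $\beta$.

In particular $T$ belongs to the set $G$ of Lemma~\ref{lem:weighted} for large
$K$. Apply Lemma~\ref{lem:clock} to the maximum of $R^{-3/2}1_G\|Y\|_w$ over $E$ and
the two choices of $\hat J$. Reversing the order of the two times changes
$\|Y\|_w$ on $G$ only by a bounded factor. Thus, for almost every $T$, both $Y$ and
$Y^\ast$ are $O(R^2\Gamma_K)$ in the notation of Section~\ref{sec:comparison}, with
the weight $w$ and $\tau_\ast=\tau_K$.

\emph{Step 2: finite times.} Let $Q_k=P_{<2^kK_1}+P_{J_k}$, where $J_k$ is obtained
by enlarging $J$ by $kK/(8n)$ on each side and intersecting with $\Lambda$. Then
$U^\Lambda$ and $U_0=U^{\hat I}+U^{\hat J}$ are $O(1)$ and confined, with
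$g=K^{2\eta}\Gamma_K$. Indeed, a transition which starts above $K_1$ gains at most a
factor $CR^{3d/2}$ from the weight, and Proposition~\ref{prop:near} applies to it.
For the transitions from below $2^kK_1$ to above $2^{k+1}K_1$, apply the extended
form of \eqref{eq:S1} to each initial block $\Pi_i$.

By Lemma~\ref{lem:born}, $U^{\hat I\cup\hat J}=U_0+O(R^2\Gamma_K)$, so this
propagator is also $O(1)$ and confined. As $g^2\leq\Gamma_K$ up to the time
$\tau_K$, Lemma~\ref{lem:local} yields
\begin{equation}\label{eq:compare}
Q_0(U^\Lambda-U_0)Q_0=O(R^2\Gamma_K).
\end{equation}
This bounds $P_JU^\Lambda P_{<E}$. Summing the resulting estimates for the pairs
$(2^iE,2^iK)$, $i\geq0$, we obtain in the whole range $K^{\theta-\zeta}/2\leq E<K$
\begin{equation}\label{eq:improved}
\|P_{\geq K}U^\Lambda(t,t')P_{<E}\|\lesssim R^C(E/K)^{d/2}\,\Gamma_K(|t-t'|_\ast)
\qquad\text{for }|t-t'|_\ast\leq\tau_K .
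\end{equation}

\emph{Step 3: all times.} Put $\tau=R^{C_1}(E/K)^p\tau_K$. Let $F$ be the spectral
projector of $M_-$ for the eigenvalues within $R/\tau$ of $\Spec M_+$. At base time
$0$, \eqref{eq:wegner} gives
\[
\int\Tr(P_{<2E}F)\,\dd\mu\lessapprox K(K\tau/R)^{-\beta}K^dE^d=R^{-\beta(C_1-1)} .
\]
Fix $C_1$ so large that, by the Borel--Cantelli lemma,
$\|FP_{<2E}\|\lesssim R^{-p-1}$ for almost every $T$. At another base time $F$ is
conjugated by $U^{\hat I}$. By \eqref{eq:blocks},
$\|FP_{<E}\|\lesssim R^{-p-1}$ at every base time. We may also assume that
$E\leq K/R^C$ with $C$ so large that $\tau\leq\tau_{K_1}/R$.

Apply Lemma~\ref{lem:inter}, and multiply \eqref{eq:three} by $P_J$ on the left and
by $P_{<E}$ on the right. Since $\|XM^{-m}\|_w\leq A$, the first term is at most
\[
A\|P_JM^mP_{<K/2}\,w\|+C(E/K)^{d/2}\|P_J(M^m-M_+^m)\| .
\]
The first norm is estimated by \eqref{eq:improved} on each $\Pi_i$. The second is
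estimated by Proposition~\ref{prop:near} and Lemma~\ref{lem:local}, with $w=1$ and
$Q_k=P_{J_k}$. The second term of \eqref{eq:three} is at most
\[
C(E/K)^{d/2}\|(M^{-m}-M_-^{-m})P_{<E}\|_w .
\]
The part of this operator with values below $K_1$ is estimated by
\eqref{eq:compare}. For the part above $K_1$ use \eqref{eq:improved}, with $K_1$ in
place of $K$, for both $U^\Lambda$ and $U^{\hat I}$. Thus the first two terms are
\[
\lesssim R^C(E/K)^{d/2}\,\Gamma_K(\tau)\lesssim K^{\eta-\alpha}(E/K)^p .
\]

In the third term put $Z=M_-^{-m}FP_{<E}$. We have
$\|\Pi_iZ\|\lesssim R^{-p-1}2^{-ip}$. For $i\leq1$ this is the bound on $FP_{<E}$.
For $i\geq2$ it follows from \eqref{eq:blocks}, since $M_-^{-m}F$ is an intertwiner
for $U^{\hat I}$. By the extended form of \eqref{eq:S2},
\[
\|P_{\hat J}XZ\|\lesssim\sum_iR^pK^{\eta-\alpha}(2^iE/K)^p\,R^{-p-1}2^{-ip}
\lesssim K^{\eta-\alpha}(E/K)^p .
\]
This proves \eqref{eq:S2} with $P_J$ in place of $P_{\geq K}$. Summation over the
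pairs $(2^iE,2^iK)$ gives \eqref{eq:S2} itself. Finally, \eqref{eq:S1} follows from
\eqref{eq:improved} for $|t-t'|_\ast\leq\tau_K$, and from \eqref{eq:S2} for longer
times.
\end{proof}

\section{Dynamical stability for almost all periods}

We return to the propagator $U$ of $TH(t)$, where in the rescaled time
$H(t)=H_0+V(t)$, and $V$ is Hermitian, $1$-periodic and norm continuous. Recall
Frostman's lemma \cite[Theorem~8.8]{Ma}: a Borel subset of $\R$ of Hausdorff
dimension greater than $\beta$ carries a nonzero finite measure with
$\mu(I)\lesssim|I|^\beta$. For $s>0$ put
\[
r_\ast=\max(s,d)-\frac{1-d}2,\qquad
\beta_\ast=\max\Big\{\frac{2(1+d)}{2r-2s+3+d},\ \frac{2(1+2d)}{2r+3+d}\Big\}.
\]
The number $\beta_\ast$ is used only for $r>r_\ast$, and then $0<\beta_\ast<1$.

\begin{thm}\label{thm:W}
Assume {\rm(W)}, and let $r,s>0$ with $r>r_\ast$. Suppose either that $V\in\CC^r$
and $s\leq1$, or that $V(t)$ is in $\OO^r$ uniformly. Then for all $T>0$ outside a
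set of Hausdorff dimension at most $\beta_\ast$, and in particular for almost all
$T$,
\begin{equation}\label{eq:stable}
\sup_{t,t'\in\R}\|H_0^sU(t,t')H_0^{-s}\|<\infty .
\end{equation}
\end{thm}

\begin{proof}
It suffices to consider $T\in\TT$. In the second case $W_T=TV$ obeys (H). In the
first case we use Lemma~\ref{lem:nf}. By interpolation, $S(t)$ and $S(t)^\ast$ are
uniformly bounded on $\Dom H_0^s$, so they do not affect \eqref{eq:stable}.

Let $\beta_\ast<\beta\leq1$. The inequality $\beta>\beta_\ast$ means precisely that
$\alpha+p>s$ and $\alpha>0$. Split $H_0^sUH_0^{-s}$ into blocks mapping $[E,2E)$ to
$[K,2K)$. By unitarity, the block diagonal $K=2^kE$ has norm $O(2^{ks})$, and these
norms are summable over $k\leq1$. By Proposition~\ref{prop:far}, for $\mu$-almost
every $T$ each remaining block has norm
\[
\lessapprox(K/E)^{s-p}K^{-\alpha}\leq K^{\max(s-p,0)-\alpha}.
\]
These norms are summable as well. The set where \eqref{eq:stable} fails is
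therefore null for every measure $\mu$ as in Section~\ref{sec:averaging}. It is a
Borel set, since the supremum in \eqref{eq:stable} is lower semicontinuous in $T$.
By Frostman's lemma its dimension is at most $\beta$.
\end{proof}

\begin{rem*}
For $s=1$ the condition is $r>(1+d)/2$, and the conclusion is that
$\sup_t\|H(t)U(t,0)\psi\|<\infty$ for all $\psi\in\Dom H_0$. For $s=1/2$ the
condition is $r>\max(d,3d-1)/2$, and the mean value of energy is bounded on the
whole form domain.
\end{rem*}

\begin{thm}\label{thm:G}
Assume {\rm(G)}, and let $V\in\CC^r$ with $r>\sigma+1/2$. For all $T>0$ outside a
set of Hausdorff dimension at most $(1+\sigma)/(r+1/2)<1$ there is a constant $C$
such that $\|H(t)U(t,0)\psi\|\leq\|H(0)\psi\|+C\|\psi\|$ for all $t$ and
$\psi\in\Dom H_0$, and
\begin{equation}\label{eq:transition}
\sup_{t,t'\in\R}\|P(t,J)U(t,t')P(t',I)\|\leq\frac C{\dist(I,J)}
\end{equation}
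for all intervals $I,J$ at a positive distance. Here $P(t,\cdot)$ is the spectral
measure of $H(t)$.
\end{thm}

\begin{proof}
If $(1+\sigma)/(r+1/2)<\beta\leq1$, then $\alpha>1$. Fix $\rho\in(1,\alpha)$. By
Proposition~\ref{prop:near} and Frostman's lemma, the propagator in
Lemma~\ref{lem:nf} is in $\OO^\rho$ uniformly, except for a set of periods in $\TT$
of dimension at most $\beta$. By \eqref{eq:band} its commutator with $H_0$ is
uniformly bounded. Hence so is $H(t)U(t,t')-U(t,t')H(t')$, which proves the bound on
energy. Inequality \eqref{eq:transition} follows as in \cite{DSSV}. If $A$ and $B$
are Hermitian with spectra in $J$ and $I$, then $\|X\|\leq\|AX-XB\|/\dist(I,J)$
\cite{BR}. For bounded intervals apply this to the restrictions of $H(t)$ and
$H(t')$ to the two spectral subspaces, and then pass to the limit.
\end{proof}

\begin{rem*}
The gap condition of \cite{DSSV} implies (G). The norm used there is
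$\sup_n\sum_{m,k}(1+|k|)^r\|V_{knm}\|$, where $V_{knm}$ is the $k$th Fourier
coefficient of a block of $V$. By the Schur test it dominates the norm of $\CC^r$.
Thus Theorem~\ref{thm:G} contains the stability theorem of \cite{DSSV}.
\end{rem*}

\section{Examples: optimality of the exponents}

The examples are direct sums of random finite systems, which we describe first.
Let $K$ be large and $\eta>0$ fixed. Let $\II,\JJ$ be disjoint sets of levels with
$1\leq|\II|\leq|\JJ|$ and $K^\eta\leq|\JJ|\leq K^C$. Let $\GG$ be either
$\JJ\times\II$ or a perfect matching of $\JJ$ with $\II$. Put $D=|\JJ|$ in the first
case and $D=1$ in the second. For $(j,n)\in\GG$ suppose that
$K\leq h_j-h_n\leq CK$, and let $b_{jn}\in[b/C,b]$, where
$K^{-C}\leq b\leq K^{-\eta}/D$. The nonzero matrix entries of $V$ are
\begin{equation}\label{eq:example}
V_{ii}=\xi_i\quad(i\in\II\cup\JJ),\qquad
V_{jn}(t)=\overline{V_{nj}(t)}
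=b_{jn}\sum_{0\leq k\leq T_2(h_j-h_n)}\epsilon_{jnk}\,e^{-2\pi\ii kt},
\end{equation}
with $(j,n)\in\GG$. The $\xi_i$ are uniform in $[0,2\pi/T_1]$, the $\epsilon_{jnk}$
are random signs, and all are independent. Put
$\omega_{jn}=T(h_j+\xi_j-h_n-\xi_n)$ and $\delta_{jn}=\dist(\omega_{jn},2\pi\Z)$.

We use two standard facts. For $m_1\times m_2$ matrices $B_k$, the probability that
$\|\sum\epsilon_kB_k\|\geq x$ is at most $(m_1+m_2)e^{-x^2/2v}$, where $v$ is the
larger of $\|\sum B_kB_k^\ast\|$ and $\|\sum B_k^\ast B_k\|$
\cite[Theorem~1.5]{Tr}. A matrix with at most $m$ rows and columns, whose entries
are independent, centred and of subgaussian norm at most one, has norm
$O(\sqrt m)$ with probability at least $1-2e^{-m}$ \cite[Theorem~4.4.5]{Ve}.

\begin{lem}\label{lem:example}
There is $c>0$, independent of $K$, such that with probability at least $1-1/K$
the following holds for all $T\in\TT$. First,
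$\min_\GG\delta_{jn}\leq\log^5K/|\GG|$. Second, for $(j,n)\in\GG$,
\begin{equation}\label{eq:lower}
|\langle e_j,U(\tau,0)e_n\rangle|\geq\tfrac14T_1b_{jn}\tau
\qquad\text{if }\ \log^2K\leq\tau\leq\min(1/\delta_{jn},\,c/b).
\end{equation}
\end{lem}

\begin{proof}
The phases and integrals below are Lipschitz in the period and in the times, with
constants $K^C$. It is therefore enough to take union bounds over nets of
polynomial cardinality.

For fixed $T$ the phases $T(h_i+\xi_i)$ modulo $2\pi$ are independent, with
densities between $1/(4\pi)$ and $1/\pi$. By binomial tail bounds we may assume
that every arc of length $\delta$ contains at most $(1+\delta|\II|)\log^2K$ phases
from $\II$, and likewise for $\JJ$. We may also assume that every arc of length
$2K^{-\eta/4}/|\JJ|$ contains a bounded number of phases. If $\GG=\JJ\times\II$,
the arcs of radius $\log^5K/(2|\GG|)$ about the phases from $\II$ then cover a set
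of measure $\gtrsim\log^3K/|\JJ|$. The probability that all phases from $\JJ$ miss
this set is negligible. This proves the first claim. For a matching it follows
directly from the independence of the $\delta_{jn}$.

Up to unimodular factors of rows and columns, the first Born term on a time
interval of length $\tau$ has the entries
\[
Tb_{jn}\sum_k\epsilon_{jnk}\int e^{\ii(\omega_{jn}-2\pi k)u}\,\dd u .
\]
Each row and column contains a bounded number of terms with
$|\omega_{jn}-2\pi k|\leq K^{-\eta/4}/D$. They form a matrix of norm $O(b\tau)$. For
$\delta\geq K^{-\eta/4}/D$, each row and column contains
$\lessapprox K^{\eta/4}D\delta$ terms with $|\omega_{jn}-2\pi k|\leq\delta$. The
integral is at most $\min(\tau,2/|\omega_{jn}-2\pi k|)$. Hence the remaining terms
have $v\lessapprox K^{\eta/4}b^2D\tau$. So we may assume that for $\tau\leq1/b$ the
first Born term has norm at most
\[
y(\tau)=Cb\tau+K^{\eta/4}b\sqrt{D\tau} .
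\]
For $\tau\leq K^{-C'}$, with $C'$ large, this bound is trivial, and the supremum
$z(\tau)$ of the norm of the Born remainder is at most $b^2\tau$. By unitarity,
$z(2\tau)\leq2z(\tau)+(y(\tau)+z(\tau))^2$. As long as $z\leq y$, iteration gives
\[
z(\tau)\lesssim(b\tau)^2+K^{\eta/2}b^2D\tau\log K\leq(b\tau+K^{-\eta/3})\,b\tau .
\]
If $c$ is small, this persists up to $\tau=c/b$ and gives
$z(\tau)\leq T_1b_{jn}\tau/4$. Finally, if $\tau\delta_{jn}\leq1$, one integral in
the entry $(j,n)$ has modulus at least $0.9\,\tau$, and the others add up to
$O(\log K)$. This proves \eqref{eq:lower}.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $r,s,\sigma>0$ and the interval $\TT$ be given.

{\rm(i)} Let $H_0\geq1$ obey $N([0,E])\asymp E^d$ for large $E$, with $0<d<1$. There
is $V\in\CC^r$, in $\OO^r$ uniformly, with the following property. The set of
$T\in\TT$ such that $\sup_{t\geq0}\|H_0^sU(t,0)\psi\|=\infty$ for some
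$\psi\in\Dom H_0^s$ is all of $\TT$ if $r<r_\ast$, has full measure in $\TT$ if
$r=r_\ast$, and has Hausdorff dimension $\beta_\ast$ if $r>r_\ast$.

{\rm(ii)} There are $H_0$ obeying {\rm(G)} and $V\in\CC^r$ with the following
property. The set of $T\in\TT$ for which \eqref{eq:transition} holds with no
constant $C$ is all of $\TT$ if $r<\sigma+1/2$, has full measure in $\TT$ if
$r=\sigma+1/2$, and has Hausdorff dimension $(1+\sigma)/(r+1/2)$ if $r>\sigma+1/2$.
\end{thm}

\begin{proof}
(i) Put $a=r+(1+d)/2$. Fix $C_0$ such that the window $[2K,C_0K)$ contains
$\asymp K^d$ levels. At stage $q=1,2,\dots$ we place a system \eqref{eq:example} on
levels not used before. Here $K=K_q$ is very large, $\JJ$ is the window just
described, and $b_{jn}=h_j^{-a}$. Note that $bD\asymp K^{-r-(1-d)/2}$.

The rows with $h_j\asymp L$ form a matrix of size $O(L^d)$ whose entries have
subgaussian norm $O(L^{-r-d/2})$. Except with negligible probability, its norm is
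$O(L^{-r})$ for all $t$. It is a trigonometric polynomial of degree $O(L)$ and
connects levels at distance $O(L)$. Hence the direct sum $V$ belongs to $\CC^r$ and
is in $\OO^r$ uniformly. If the $K_q$ grow fast, these bounds and
Lemma~\ref{lem:example} hold at all stages with positive probability.

We use one of two choices of $\II$ and of a time $\tau$. In both,
$|\GG|=K^{u+o(1)}$ and $\tau=K^{v+o(1)}$.
\begin{itemize}
\item[(A)] $\II$ is a single level, fixed before $K_q$ is chosen, and
$\tau=\max(A_qK^{a-s},\log^2K)$. Here $u=d$ and $v=\max(a-s,0)$.
\item[(B)] $\II$ is the window with $K/A_q$ in place of $K$, and $\tau=c/b$. Here
$u=2d$ and $v=a$.
\end{itemize}
The constant $A_q$ is chosen before $K_q$. Say that stage $q$ succeeds at $T$ if
$\min_\GG\delta_{jn}\leq1/\tau$. If $A_q$ is large, \eqref{eq:lower} then gives
$\|H_0^sU(\tau,0)H_0^{-s}\|\geq q$. By the uniform boundedness principle there is an
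unbounded trajectory whenever infinitely many stages succeed. We take the choice
with the larger value of $(1+u)/(1+v)$. The cases $r<r_\ast$, $r=r_\ast$ and
$r>r_\ast$ then correspond to $v<u$, $v=u$ and $v>u$.

If $v<u$, every stage succeeds at every $T\in\TT$, by Lemma~\ref{lem:example}.

Let $v>u$. Since $\partial_T\omega_{jn}\asymp K$, every subinterval of $\TT$ of
length $K^{-1-u+o(1)}$ contains an interval of length $K^{-1-v+o(1)}$ on which the
stage succeeds. From these intervals we form a Cantor set. Each interval of
generation $q-1$ contains $m_q=K_q^{1+u+o(1)}$ intervals of generation $q$. They are
separated by gaps of length at least $\varepsilon_q$, where
$m_q\varepsilon_q=K_{q-1}^{-1-v+o(1)}$. By \cite[Example~4.6]{Fa} its dimension is at
least
\[
\liminf_{q\to\infty}\frac{\log(m_1\cdots m_{q-1})}{-\log(m_q\varepsilon_q)}
=\frac{1+u}{1+v}=\beta_\ast .
\]
The opposite inequality is Theorem~\ref{thm:W}.

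Let $v=u$. We modify stage $q$ so that, for each fixed $T$, it succeeds with
probability at least $1-2^{-q}$. The Borel--Cantelli lemma and Fubini's theorem then
give the claim. In case (B), the number of pairs with $\delta_{jn}\leq1/\tau$ has
first and second moments bounded above and below independently of $K$. Success
therefore has probability at least some $c_q>0$. We repeat the stage sufficiently
many times, with the same $A_q$ and on disjoint sets of levels. In case (A) let
$\JJ$ be a union of disjoint windows at scales $K^{(i)}$, and use the time
$\tau_i=A_q(K^{(i)})^d$ for the $i$th one. The number of windows and the ratios
$K^{(i)}/K$ are fixed before $K$ is chosen, so Lemma~\ref{lem:example} still applies.
Conditionally on the shift of the single low level, each window independently
contains a level with $\delta_{jn}\leq1/\tau_i$ with probability at least $c_q>0$.
It suffices to take enough windows.

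(ii) Let $H_0$ have the eigenvalues $2^i$ and $2^i+i^{1/\sigma}$ for all large $i$.
It obeys (G). At scale $K$ match the two levels of each couple with
$K\leq i^{1/\sigma}<2K$, and take
\[
b_{jn}=b=K^{-r-1/2}/\log K,\qquad\tau=\max\big(q/(bK),\log^2K\big).
\]
Except with negligible probability, the off-diagonal part of $V$ has norm
$O(K^{-r})$, so $V\in\CC^r$. On each couple the eigenprojectors of $H(t)$ differ
from those of $H_0$ by $O(1/K)$. At a successful stage \eqref{eq:lower} gives an
amplitude $\gtrsim q/K$ between levels at distance $\asymp K$. Thus
\eqref{eq:transition} fails if infinitely many stages succeed. Now $u=\sigma$ and
$v=\max(r-1/2,0)$. The cases $v\neq u$ are treated as in (i), using
Theorem~\ref{thm:G}. If $v=u$, the probability of success is
$\gtrsim1/(q\log K)$. Its sum over the powers of $2$ diverges, so we can again reach
probability $1-2^{-q}$ by using finitely many consecutive scales.
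\end{proof}

\begin{rem*}
All the $b_{jn}$ may be multiplied by an arbitrarily small constant, and the
diagonal part of $V$ may be absorbed into $H_0$. A smallness assumption on $V$ would
therefore not lower the thresholds.
\end{rem*}

\section*{Appendix. Construction of the normal form}

We prove Lemma~\ref{lem:nf}. If $f(\xi)=\int\hat f(u)e^{\ii u\xi}\dd u$ with
$\hat f\in L^1$, put
\[
f(\ad)X=\int\hat f(u)\,e^{\ii uH_0}Xe^{-\ii uH_0}\,\dd u .
\]
This map multiplies the entry $X_{mn}$ by $f(h_m-h_n)$, and its norm is at most
$\|\hat f\|_1$. Let $\chi$ be smooth, real and even, equal to $1$ on $[-1,1]$ and to
$0$ outside $[-2,2]$. With $L_j=2^jL_0$ and $L_0$ large, set
\[
\chi_j(\xi)=\chi(\xi/L_j),\qquad q_j(\xi)=\frac{1-\chi(2\xi/L_j)}\xi .
\]
Then $q_j(\xi)=1/\xi$ on the support of $1-\chi_j$. The function
$(1-\chi(2\xi))/\xi$ lies in the Sobolev space $H^1(\R)$, so
$\|q_j(\ad)\|\lesssim1/L_j$. For $X\in\CC^r$ and $T$ in a small complex
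neighbourhood of $\TT$ define
\[
\Theta X=\sum_j\chi_j(\ad)\Delta_jX,\qquad
A=\sum_j\sum_{k\geq0}(\ii\partial_t)^k\big(T^{-1}q_j(\ad)\big)^{k+1}
\big(1-\chi_j(\ad)\big)\Delta_jX .
\]
By Bernstein's inequality, $\partial_t$ has norm $O(2^j)$ on the range of
$\Delta_j$. Hence the series in $k$ is dominated by a geometric one. In the norm of
$\CC^r$ we have $\|\Theta X\|\lesssim\|X\|$ and
$\|A\|+\|\partial_tA\|\lesssim\|X\|/L_0$, with constants independent of $L_0$.
Moreover,
\[
-\ii\partial_tA+T[H_0,A]=X-\Theta X .
\]
In particular $[H_0,A(t)]$, and hence $[H_0,e^{A(t)}]$, is uniformly bounded. It
also follows that
$e^A(-\ii\partial_t+TH_0+TV)e^{-A}=-\ii\partial_t+TH_0+W$, where
\[
W=Te^AVe^{-A}-\int_0^1e^{uA}(X-\Theta X)e^{-uA}\,\dd u .
\]
In the interaction picture this is an identity between bounded strongly
differentiable families, so $S=e^A$ conjugates the two propagators. The requirement
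$W=\Theta X$ is the equation
\[
X=Te^AVe^{-A}-\int_0^1\big(e^{u\ad_A}-1\big)(X-\Theta X)\,\dd u .
\]
For large $L_0$ the right-hand side is a contraction on a fixed ball in the algebra
$\CC^r$, uniformly in $T$. Its fixed point is thus holomorphic in $T$. If $T$ is
real and $X$ is Hermitian, then $\Theta X$ is Hermitian and $A$ is anti-Hermitian,
because $\chi_j$ is even and $q_j$ is odd. The fixed point is then Hermitian and
$S$ is unitary. Finally, $P_J(\chi_j(\ad)\Delta_jX)P_I=0$ if $\dist(I,J)\geq2L_j$.
The remaining terms of $\Theta X$ have norms $O(2^{-jr})$, so
$\|P_JWP_I\|\lesssim\dist(I,J)^{-r}$. This proves (H).\qed

\end{document}
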